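\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[KS-FKPP traveling waves: a short proof]{A short construction of traveling waves for the Keller-Segel-FKPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henderson and Rezek proved that the Keller-Segel-FKPP equation has a traveling wave however strong the aggregation is, and that no wave is slower than $2$. We give a short proof of their theorem that uses only scalar first order ODEs and the contraction mapping principle. The idea is to prescribe a large speed and to write the profile as the solution of a logistic equation with an unknown carrying capacity, which makes the $L^\infty$-bound automatic. As a supplement, a separate argument shows that every $c\geq 2$ is the speed of a wave. Hence the minimal speed is $2$, as they conjectured.
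\end{abstract}

\maketitle

\section{Introduction}

This note concerns invasion fronts for the Keller-Segel-FKPP system
\begin{equation}\label{e.model}
\begin{cases}
u_t+\chi(uv_x)_x=u_{xx}+u(1-u) & \text{in }(0,\infty)\times\R,\\
-dv_{xx}=u-v & \text{in }(0,\infty)\times\R,
\end{cases}
\end{equation}
with $d>0$. As usual, $v$ is the bounded solution of the second equation:
\[
v=K_d*u,\qquad K_d(x)=\frac{1}{2\sqrt d}\,e^{-|x|/\sqrt d}.
\]
Here $u$ is the density of a diffusing population with logistic growth, and $v$ is a chemical that the population emits. When $\chi>0$, individuals climb the gradient of $v$ and so tend to cluster. When $\chi=0$, one recovers the Fisher-KPP equation, whose wave speeds fill the half-line $[2,\infty)$.

Traveling waves for weak attraction were constructed by Nadin, Perthame, and Ryzhik~\cite{NPR} when $\chi<\min\{1,d\}$, and by Salako, Shen, and Xue~\cite{SSX} when $\chi<d$. The latter authors also identified the set of speeds as $[2,\infty)$ when $2\chi<d\leq1$. For the repulsive case $\chi<0$, in which the minimal speed can be large, see~\cite{Henderson,GHT}. The smallness assumption on $\chi>0$ was removed by Henderson and Rezek~\cite{HR}. To our knowledge, theirs is the only existing proof that covers all $\chi,d>0$; a recent account of the literature is in~\cite{Shen}. Our purpose is to give an elementary one.

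\subsection{Main result}

We use the same notion of wave as~\cite{HR}.

\begin{definition}\label{d.wave}
A \textbf{traveling wave solution} of~\eqref{e.model} is a triple $(c,U,V)$, with $c>0$ and $0<U\in C^2(\R)\cap L^\infty(\R)$, that satisfies
\begin{equation}\label{e.wave}
-cU'+\chi(UV')'=U''+U(1-U),\qquad V=K_d*U,
\end{equation}
in $\R$, together with $\liminf_{x\to-\infty}U(x)>0$ and $\lim_{x\to\infty}U(x)=0$.
\end{definition}

The following is~\cite[Theorem~1.2]{HR}.

\begin{theorem}\label{t.main}
Let $\chi,d>0$. Then~\eqref{e.model} has a traveling wave solution, and every traveling wave solution has speed $c\geq2$.
\end{theorem}

The entire proof is contained in Section~\ref{s.main}. It does not use the sign of $\chi$, and it gives a wave for each sufficiently large $c$.

Theorem~\ref{t.main} does not say which speeds occur. Henderson and Rezek suggested that they form a half-line and, on numerical evidence, that the least one is $2$ (see also~\cite{Shen}). Since our proof produces fast waves, we complement it with an answer to this question.

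\begin{theorem}\label{t.all}
Let $\chi,d>0$. For every $c\geq2$, there is a traveling wave solution of~\eqref{e.model} with speed $c$.
\end{theorem}

This is proved in Section~\ref{s.all}, which is not needed for Theorem~\ref{t.main}.

\subsection{Discussion of the proof}

\subsubsection*{Main difficulty}
At a maximum of $U$, equation~\eqref{e.wave} gives $U\leq1-\chi V''$. The obvious estimate $-V''\leq U/d$ turns this into a bound on $U$ only if $\chi<d$. In~\cite{HR}, the problem is posed on a finite slab with the speed as an unknown, so the bounds on $c$ and $U$ depend on each other. They are decoupled by an energy estimate in a uniformly local space, inspired by~\cite{TW}. A wave is then obtained by Leray-Schauder degree theory and a passage to the limit in the size of the slab.

\subsubsection*{Outline of the proof of Theorem~\ref{t.main}}
We instead fix a large $c$ and use $V''=K_d'*U'$. A fast wave is flat, with $U'=O(1/c)$, so $\chi V''$ is small whatever the size of $\chi$. To build this in from the start, we take as our unknown the function $g$ in
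\[
cU'=U(U-g).
\]
For \emph{every} $g$ with values in $[1/2,3/2]$, this equation has a solution that is positive, bounded, flat, and has the required behavior at $\pm\infty$. In terms of $g$, the wave equation reads $g+g'/c=1+O(1/c)$, which we solve by a contraction, directly on $\R$.

That fast Fisher-KPP waves are nearly logistic curves goes back to Canosa~\cite{Canosa}. Fast waves of delayed and nonlocal equations were obtained as perturbations of a heteroclinic orbit of the reaction ODE, through a Lyapunov-Schmidt reduction, in~\cite{FHW,FT}; see also~\cite{AC} for fast waves of the nonlocal Fisher equation. We follow the same principle, but the unknown $g$ lets us avoid linearizing and proving positivity afterwards. The bound $c\geq2$ comes from the classical Sturm-Pr\"ufer oscillation argument.

\subsection*{Notation}
We write $\|\cdot\|$ for the supremum norm on $\R$. The constant $C$ may change from line to line. In Section~\ref{s.main}, it depends only on $\chi$ and $d$. We often use that $\int K_d=1$ and $|K_d'|=K_d/\sqrt d$.

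\section{The proof of Theorem~\ref{t.main}}\label{s.main}

\subsection{Preliminaries}

If $U>0$ is $C^2$ and $w=-U'/U$, then $U''/U=w^2-w'$. Dividing by $U$, we see that~\eqref{e.wave} is equivalent to the Riccati equation
\begin{equation}\label{e.riccati}
w'+cw=1-U+w^2+\chi(wV'-V'').
\end{equation}
Both halves of the theorem come from this identity. For existence, we work in
\[
\calB=\{g\in C(\R):\|g-1\|\leq 1/2\},
\]
which is complete in the supremum norm. We need one lemma on the logistic equation, whose proof we defer to Section~\ref{s.lemma}. Note that the constants $3/2$ and $36$ in it do not depend on $c$.

\begin{lemma}\label{l.logistic}
For $c>0$ and $g\in\calB$, the solution $U_g$ of
\begin{equation}\label{e.logistic}
cU'=U(U-g),\qquad U(0)=1/8,
\end{equation}
exists on $\R$ and satisfies
\begin{equation}\label{e.shape}
\tfrac18\leq U_g\leq\tfrac32\ \text{ on }(-\infty,0]
\qquad\text{and}\qquad
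0<U_g(x)\leq\tfrac18e^{-x/(4c)}\ \text{ on }[0,\infty).
\end{equation}
Moreover, $\|U_{g_1}-U_{g_2}\|\leq36\|g_1-g_2\|$ for all $g_1,g_2\in\calB$.
\end{lemma}

\subsection{Existence of a wave}

\begin{proposition}\label{p.exist}
For every sufficiently large $c$, there is a traveling wave solution with speed $c$.
\end{proposition}

\begin{proof}
Let $c\geq1$. Given $g\in\calB$, set $U=U_g$, $V=K_d*U$, and $p=g-U$. By~\eqref{e.logistic},
\[
w=-\frac{U'}{U}=\frac pc,\qquad V'=-\frac1c\,K_d*(pU),\qquad V''=-\frac1c\,K_d'*(pU).
\]
If $g\in C^1$, then $U\in C^2$ and $w'+cw=g'/c+pU/c^2+g-U$. Hence~\eqref{e.riccati} is equivalent to
\begin{equation}\label{e.g}
\frac{g'}{c}+g=1+F[g],
\qquad\text{where}\quad
F[g]=\frac{p}{c^2}\big(p-U-\chi K_d*(pU)\big)+\frac{\chi}{c}\,K_d'*(pU).
\end{equation}
Observe that $F[g]$ is defined and continuous for every $g\in\calB$. By Lemma~\ref{l.logistic}, both $U$ and $p$ are bounded by $3/2$ in norm and are $37$-Lipschitz functions of $g$. Now $F$ is built from them by products and by convolutions with the integrable kernels $K_d$ and $K_d'$, and each term carries a factor $1/c$ or $1/c^2$. Therefore,
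\[
\|F[g]\|\leq\frac Cc
\qquad\text{and}\qquad
\|F[g_1]-F[g_2]\|\leq\frac Cc\,\|g_1-g_2\|.
\]
When $c\geq2C$, it follows that
\[
(Tg)(x)=1+\int_{-\infty}^x ce^{-c(x-y)}F[g](y)\,dy
\]
maps $\calB$ into itself and is a contraction. Its fixed point $g$ is $C^1$ and solves~\eqref{e.g}, so $U_g$ is $C^2$ and solves~\eqref{e.wave}. The remaining requirements of Definition~\ref{d.wave} are contained in~\eqref{e.shape}.
\end{proof}

\subsection{The lower bound on the speed}

\begin{proposition}\label{p.speed}
Every traveling wave solution has $c\geq2$.
\end{proposition}

\begin{proof}
Dividing~\eqref{e.riccati} by $1+w^2$ gives
\begin{equation}\label{e.angle}
(\arctan w)'\geq1-\frac{cw}{1+w^2}-E,
\qquad\text{where}\quad E=U+|\chi|\big(|V'|+|V''|\big).
\end{equation}
As $x\to\infty$, we have $U\to0$. By dominated convergence, $V=K_d*U$ and $V'=K_d'*U$ tend to zero as well, and so does $V''=(V-U)/d$. Thus $\liminf_{x\to\infty}(\arctan w)'\geq1-c/2$. Since $\arctan w$ is bounded, this forces $c\geq2$.
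\end{proof}

Propositions~\ref{p.exist} and~\ref{p.speed} together give Theorem~\ref{t.main}, once the lemma is checked.

\subsection{The logistic equation: proof of Lemma~\ref{l.logistic}}\label{s.lemma}

By uniqueness, $U$ never vanishes. We have $cU'\leq-U/4$ wherever $U\leq1/8$, and $U'>0$ wherever $U>3/2$. So $U$ decays at the stated rate as $x$ increases from $0$, and it cannot leave $[1/8,3/2]$ as $x$ decreases from $0$. This gives global existence and~\eqref{e.shape}.

Next, write $U_i=U_{g_i}$ and $\delta=\|g_1-g_2\|$. The differences $h=U_1-U_2$ and $k=1/U_1-1/U_2$ vanish at $0$ and solve the linear equations
\[
ch'=-(g_1-U_1-U_2)h-U_2(g_1-g_2)
\qquad\text{and}\qquad
ck'=g_1k+\frac{g_1-g_2}{U_2}.
\]
For $x\geq0$, we have $g_1-U_1-U_2\geq1/4$ and $U_2\leq1/8$, so the first equation yields
\[
|h(x)|\leq\frac{\delta}{8c}\int_0^xe^{-(x-y)/(4c)}\,dy\leq\frac\delta2 .
\]
For $x\leq0$, we have $g_1\geq1/2$ and $U_2\geq1/8$, so the second yields
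\[
|k(x)|\leq\frac{8\delta}{c}\int_x^0e^{-(y-x)/(2c)}\,dy\leq16\delta,
\]
and hence $|h|=U_1U_2|k|\leq36\delta$. This completes the proof of the lemma and of Theorem~\ref{t.main}.\qed

\section{A supplement: waves of every speed \texorpdfstring{$c\geq2$}{c at least 2}}\label{s.all}

We now prove Theorem~\ref{t.all}. Fix $\chi,d>0$ and $c\geq2$; constants may now depend on $c$ too. We solve~\eqref{e.wave} on $(-\infty,0)$ with a source of size $\eps$ at the origin, show that the front recedes to $-\infty$ as $\eps\to0$, and follow it. No constant depends on $\eps$.

\subsection{Preliminaries}

The key point is that the chemotactic flux is the derivative of a nonnegative function. Let $D=\max\{d,\chi^2/d\}$.

\begin{lemma}\label{l.P}
Let $0\leq U\in L^\infty(\R)$, $V=K_d*U$, and $P=\frac12\big(V^2-d(V')^2\big)$. Then
\[
P'=UV'\qquad\text{and}\qquad 0\leq\chi P\leq\tfrac D2\,K_D*U^2.
\]
\end{lemma}

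\begin{proof}
We have $P'=V'(V-dV'')=UV'$, and $P\geq0$ because $|V'|\leq V/\sqrt d$. By Jensen's inequality, $2P\leq V^2\leq K_d*U^2$. Finally, $\chi K_d\leq\chi\sqrt{D/d}\,K_D\leq DK_D$.
\end{proof}

The identity is a one-dimensional case of the classical expression of a self-induced force as the divergence of a stress tensor. The bound $|V'|\leq V/\sqrt d$ appears in~\cite{SSX,HR}. The use of a wide exponential weight, here $K_D$, to let $-U^2$ absorb the chemotaxis is an idea of~\cite{HR}; we apply it pointwise.

\subsection{The problem on a half-line}

We use the Schauder-Tychonoff theorem: a continuous map from a nonempty closed convex subset of a Fr\'echet space into a compact subset of that set has a fixed point.

\begin{proposition}\label{p.half}
For each $\eps\in(0,1]$, there is a function $U_\eps$ that vanishes on $(0,\infty)$ and, on $(-\infty,0)$, is a positive $C^2$ solution of~\eqref{e.wave} with $U_\eps+|U_\eps'|\leq C$. Moreover,
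\begin{equation}\label{e.moment}
\int_{-\infty}^0e^xU_\eps^2\,dx\leq\eps .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: a fixed point.} Let $A=1+D+c\sqrt D$ and $M=A^2/(2D)+\sqrt D/2$. Let $\calX$ be the set of continuous functions $U:(-\infty,0]\to[0,M]$, extended by zero to $\R$, with the topology of locally uniform convergence. For $U\in\calX$, take $V$ and $P$ as in Lemma~\ref{l.P} and define
\[
N=N[U]=\chi P+K_D*\big(U-\chi P+D(U-U^2)\big)+cD\,K_D'*U+\eps DK_D .
\]
Since $K_D-DK_D''=\delta_0$ and $P'=UV'$, we have, in the sense of distributions on $\R$,
\begin{equation}\label{e.J}
J'=U^2-U+\frac{N-U}{D}-\eps\delta_0,
\qquad\text{where}\quad J=N'+cU-\chi UV'.
\end{equation}
By Lemma~\ref{l.P} and the identity $|K_D'|=K_D/\sqrt D$,
\[
N\leq K_D*\big(AU-\tfrac D2U^2\big)+\tfrac{\sqrt D}{2}\leq M.
\]
Also $\|N\|+\|N'\|\leq C$, because $P'=UV'$ and $(K_D'*U)'=(K_D*U-U)/D$ are bounded. By the Arzel\`a-Ascoli theorem and dominated convergence, $U\mapsto\max\{N[U],0\}|_{(-\infty,0]}$ maps $\calX$ continuously into a compact subset of $\calX$. Let $U=U_\eps$ be a fixed point.

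\smallskip
\textbf{Step 2: positivity.} Suppose that $I$ is a component of $\{N<0\}$. On $I$, we have $U=0$, so $N''=N/D-\eps\delta_0$ by~\eqref{e.J}. Thus $N$ is negative, bounded, and strictly concave on $I$, and it vanishes at any finite endpoint of $I$. No such function exists. Hence $N\geq0$ on $\R$ and $U=N$ on $(-\infty,0]$.

On $(-\infty,0)$, equation~\eqref{e.J} now reads $(U'+cU-\chi UV')'=U^2-U$, so $U$ is a $C^2$ solution of~\eqref{e.wave} there. It is not identically zero, since $N[0]>0$. At a zero of $U$ in $(-\infty,0)$ we would also have $U'=0$, contradicting uniqueness for~\eqref{e.wave}, viewed as a linear ODE for $U$. Hence $U>0$ on $(-\infty,0)$.

\smallskip
\textbf{Step 3: the bound~\eqref{e.moment}.} On $(0,\infty)$, the function $N$ is bounded and $N''=N/D\geq0$, so $J=N'\leq0$. By~\eqref{e.J}, $J(0^-)=J(0^+)+\eps\leq\eps$. Since $U$ vanishes on $(0,\infty)$, we also have $V'(0)=-V(0)/\sqrt d$, that is, $P(0)=0$. On $(-\infty,0)$, the relations $J=U'+cU-\chi P'$ and $J'=U^2-U$ give
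\[
\big(e^x(J-U+\chi P)\big)'=e^x\big(U^2+(c-2)U+\chi P\big)\geq e^xU^2.
\]
Since $J$, $U$, and $P$ are bounded, integrating yields $\int_{-\infty}^0e^xU^2\,dx\leq J(0^-)-U(0)\leq\eps$.
\end{proof}

\subsection{Following the front: taking \texorpdfstring{$\eps\to0$}{epsilon to 0}}

We first record a compactness property. Let $\eps_n\in(0,1]$ and $x_n\to-\infty$, and set $U_n=U_{\eps_n}(x_n+\cdot)$ and $V_n=K_d*U_n$. By Proposition~\ref{p.half}, a subsequence of $U_n$ converges locally uniformly to a bounded $U\geq0$. By dominated convergence and $dV_n''=V_n-U_n$, we have $V_n\to K_d*U$ in $C^2_{\rm loc}(\R)$. Equation~\eqref{e.wave} bounds $U_n''$ and then shows that $U_n\to U$ in $C^2_{\rm loc}(\R)$. Thus $U$ solves~\eqref{e.wave} on $\R$ and, as in Step~2, either $U>0$ or $U\equiv0$.

\begin{lemma}\label{l.small}
There is $\theta>0$ such that, for all $\eps\in(0,1]$ and $x\leq-1/\theta$,
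\[
U_\eps(x)\leq\theta\qquad\text{implies}\qquad U_\eps'(x)\leq-\frac{U_\eps(x)}{2c}.
\]
\end{lemma}

\begin{proof}
Otherwise, there are translates $U_n$ as above such that $U_n(0)\to0$ and $w_n=-U_n'/U_n$ satisfies $w_n(0)<1/(2c)$. Along a subsequence, the limit is $U\equiv0$, so the error $E$ in~\eqref{e.angle} is at most $1/4$ on $[-4\pi,0]$ for large $n$. Hence $(\arctan w_n)'\geq1/4$ at each point of this interval where $w_n\leq1/(2c)$. In particular, $w_n$ cannot cross the level $1/(2c)$ downwards, so it lies below that level on the whole interval. But then $\arctan w_n$ increases by at least $\pi$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.all}]
By~\eqref{e.moment} and the bound on $U_\eps'$, we have $U_\eps\to0$ locally uniformly in $(-\infty,0)$ as $\eps\to0$. In particular, $U_\eps(-1/\theta)<\theta$ for small $\eps$. By Lemma~\ref{l.small}, the set $\{x\leq-1/\theta:U_\eps(x)\leq\theta\}$ is then an interval with right endpoint $-1/\theta$, along which $U_\eps$ grows at least exponentially to the left. This interval therefore has a finite left endpoint $x_\eps$, and $U_\eps(x_\eps)=\theta$. The locally uniform convergence to zero forces $x_\eps\to-\infty$.

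Let $U$ be a limit of $U_\eps(x_\eps+\cdot)$ along a sequence $\eps\to0$. It is a bounded $C^2$ solution of~\eqref{e.wave} on $\R$ with
\[
U\geq\theta\ \text{ on }(-\infty,0]
\qquad\text{and}\qquad
U(x)\leq\theta e^{-x/(2c)}\ \text{ on }[0,\infty).
\]
It is not identically zero, so it is positive. Thus $(c,U,K_d*U)$ is a traveling wave solution.
\end{proof}

\end{document}
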